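\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator*{\essinf}{ess\,inf}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Maximal Commutators and Product BMO]{Two-Weight Inequalities for Maximal Commutators and Product BMO}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It was recently discovered that the iterated commutator of a function $b$ with Hilbert transforms in two variables does not control the Chang--Fefferman product BMO norm of $b$. We show that maximal commutators do control it. For bi-parameter weights $\mu,\lambda\in A_p$, the $L^p(\mu)\to L^p(\lambda)$ norm of the iterated commutator of $b$ with the strong maximal function is comparable to the norm of $b$ in product $\BMO(\nu)$, where $\nu=\mu^{1/p}\lambda^{-1/p}$. This BMO norm is also dominated by the norm of the maximally truncated iterated Riesz commutators. So the Ferguson--Lacey lower bound becomes true, even with two weights, once a supremum over truncations is taken. Both results come from a description of product BMO by mean oscillation.
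\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Statement of Main Results}

Let $b$ be a locally integrable function on $\R^n\times\R^m$, and form its mixed difference
$$\Delta b(x,y):=b(x_1,x_2)-b(y_1,x_2)-b(x_1,y_2)+b(y_1,y_2).$$
If $T_1$ and $T_2$ are convolutions with kernels $u$ and $v$, in the first and second variable respectively, then the iterated commutator $[T_1,[T_2,b]]$ is the operator
$$C_b(u,v)f(x):=\int u(x_1-y_1)\,v(x_2-y_2)\,\Delta b(x,y)f(y)\,dy.$$
We consider two maximal versions of it. The first is the iterated commutator with the strong maximal function,
$$M_bf(x):=\sup_{R\ni x}\frac1{|R|}\int_R|\Delta b(x,y)|\,|f(y)|\,dy,$$
where $R=I\times J$ runs over rectangles, that is, products of two cubes. The second is the maximally truncated iterated Riesz commutator,
$$\mathcal{R}_b^*f:=\max_{j,k}\ \sup_{\epsilon_1,\epsilon_2>0}\big|C_b\big(K_j\unit_{|\cdot|>\epsilon_1},K_k\unit_{|\cdot|>\epsilon_2}\big)f\big|,$$
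where $K_j$ and $K_k$ are the Riesz kernels of $\R^n$ and $\R^m$ (the Hilbert kernel in dimension one). The first operator is positive. The second depends on the cancellation of the kernels, and it dominates the usual principal value commutators.

Our aim is to recover the product BMO norm of $b$ from these operators, in the presence of two weights. In one parameter, this kind of problem goes back to Bloom \cite{Bloom}. For $\mu,\lambda\in A_p$ he identified the $L^p(\mu)\to L^p(\lambda)$ norm of the Hilbert commutator with the norm of $b$ in $\BMO(\nu)$, where $\nu=\mu^{1/p}\lambda^{-1/p}$. Analogous theorems are due to Garc\'ia-Cuerva, Harboure, Segovia and Torrea \cite{GHST} for the maximal function, to Holmes, Lacey and Wick \cite{HLW} for the Riesz transforms, and to Holmes, Rahm and Spencer \cite{HRS} for fractional integrals.

In two parameters the natural space is the product BMO of Chang and Fefferman \cite{CF}. Its weighted form was introduced by Holmes, Petermichl and Wick \cite{HPW}, and from now on $\BMO(\nu)$ denotes that space. Upper bounds are known. Lacey \cite{Lacey} treated fractional integrals without weights, and Li, Martikainen and Vuorinen \cite{LMV} proved that
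\begin{equation}\label{E:LMV}
\norm{[T_1,[T_2,b]]:L^p(\mu)\to L^p(\lambda)}\lesssim\norm{b}_{\BMO(\nu)}
\end{equation}
for Calder\'on--Zygmund operators $T_1,T_2$.

The unweighted converse of \eqref{E:LMV} was asserted by Ferguson and Lacey \cite{FL} for Hilbert transforms, and in \cite{LPPW} for Riesz transforms. A gap in the argument is recorded in \cite[Section 10]{HTV}. Limani, Perfekt and Rydhe \cite{LPR} have now shown that the assertion of \cite{FL} is false, and Domelevo, Petermichl and Volberg \cite{DPV} reached the same conclusion independently. The closest valid lower bound that we know of is dyadic, and it takes a supremum of operator norms over all pairs of Haar multipliers. It is due to Blasco and Pott \cite{BP}, and with two weights to Kakaroumpas and Soler i Gibert \cite{KS}.

We prove that a single operator suffices.

\begin{thm}\label{T:main}
Let $1<p<\infty$, let $\mu,\lambda$ be bi-parameter $A_p$ weights, and put $\nu:=\mu^{1/p}\lambda^{-1/p}$. For every locally integrable $b$,
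$$\norm{M_b:L^p(\mu)\to L^p(\lambda)}\simeq\norm{b}_{\BMO(\nu)}.$$
\end{thm}

For singular integrals, passing to maximal truncations restores the lower bound.

\begin{thm}\label{T:Riesz}
Under the same assumptions,
$$\norm{b}_{\BMO(\nu)}\lesssim\norm{\mathcal{R}_b^*:L^p(\mu)\to L^p(\lambda)},$$
where the operator norm is computed on bounded functions with compact support.
\end{thm}

Behind both theorems is a fact about the space itself. Product BMO is defined by a Carleson condition on Haar coefficients, and Carleson's example \cite{Car} shows that bounding the oscillation on each rectangle separately gives a larger space. The right space is obtained by moving the supremum over rectangles inside the integral. For a product dyadic grid $\D$ and a set $\Omega$, put
$$b^\sharp_\Omega:=\sup_{\substack{I\times J\in\D\\ I\times J\subset\Omega}}\unit_{I\times J}\,\big|b-\avg{b}_I-\avg{b}_J+\avg{b}_{I\times J}\big|,$$
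where $\avg{b}_I$ and $\avg{b}_J$ are averages in one variable only.

\begin{thm}\label{T:osc}
Let $\nu$ be a bi-parameter $A_2$ weight. For every locally integrable $b$,
$$\norm{b}_{\BMO_\D(\nu)}\simeq\sup_\Omega\frac1{\nu(\Omega)}\int_\Omega b^\sharp_\Omega\,dx,$$
where $\Omega$ runs over finite unions of rectangles from $\D$.
\end{thm}

As far as we know, all three theorems are new even without weights. Their scope is limited in two ways. Theorem \ref{T:Riesz} cannot be reversed, because $\norm{\mathcal{R}_b^*}$ is not controlled even by $\norm{b}_\infty$ (Proposition \ref{P:converse}). Also, our method is specific to two parameters, and we do not know whether the results hold in three or more.

As in \cite{FL}, the proof starts from a set $\Omega$ which is extremal for the BMO norm, and from an enlargement $V$ of nearly the same measure. We then group the rectangles of $\Omega$ inside rectangles of $V$ by a stopping time related to Journ\'e's lemma \cite{J,CLMP}. The new point is that the grouping is chosen separately for each value of $x_2$. This destroys orthogonality in $x_2$. However, the resulting error involves only rectangles contained in $V$ and not in $\Omega$, so extremality and the maximal theorem show that it is small.

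Section 2 collects notation and known facts. Theorem \ref{T:osc} is proved in Section 3. Section 4 contains the upper bound in Theorem \ref{T:main}, and Section 5 contains the lower bounds in Theorems \ref{T:main} and \ref{T:Riesz}.

\section{Background and Notation}

Implied constants may depend on $n$, $m$, the exponents and the characteristics of the weights. They never depend on the dyadic grid.

\subsection{The Haar System}
Given dyadic grids on $\R^n$ and $\R^m$, let $\D$ be the family of products $R=I\times J$ of their cubes. We write $h_R=h_I\otimes h_J$ for the cancellative Haar functions and $\widehat f(R):=\avg{f,h_R}$. Signatures are suppressed, so a sum over cubes includes a sum over signatures. The partial coefficients are
$$f_I(x_2):=\avg{f(\cdot,x_2),h_I},\qquad f^J(x_1):=\avg{f(x_1,\cdot),h_J},$$
and the square function is $Sf:=\big(\sum_R|\widehat f(R)|^2\unit_R/|R|\big)^{1/2}$. We write $M$ for the Hardy--Littlewood maximal operator, $M_1,M_2$ for its action in each variable, and $M_S$ for the strong maximal operator.

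For $R=I\times J$, set
$$P_Rf:=\unit_R\big(f-\avg{f}_I-\avg{f}_J+\avg{f}_R\big).$$
Then $|P_Rf|\le4M_Sf$ almost everywhere, and for $x,y\in R$,
\begin{equation}\label{E:PR}
P_Rb(x)=\avg{\Delta b(x,\cdot)}_R,\qquad \Delta b(x,y)=\Delta(P_Rb)(x,y).
\end{equation}
Let $\E_N$ denote averaging over the rectangles of $\D$ with both sides equal to $2^{-N}$. If both sides of $R\in\D$ exceed $2^{-N}$, then $\E_NP_Rf$ is the finite sum of $\widehat f(R')h_{R'}$ over those $R'\subset R$ whose sides both exceed $2^{-N}$. In particular, $P_Rf$ is determined by the coefficients $\widehat f(R')$ with $R'\subset R$.

A \emph{dyadic set} is a union of rectangles from $\D$. We call it \emph{simple} if the union is finite.

\subsection{$A_p$ Classes}
A weight $w$ on $\R^n\times\R^m$ belongs to $A_p$ if $\avg{w}_R\avg{w^{1-p'}}_R^{p-1}$ is bounded over all rectangles. We use the following standard facts, for which see \cite{HPW} and its references.
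\begin{itemize}
\item If $w\in A_p$, then $w^{1-p'}\in A_{p'}$, and $w\in A_{p-\epsilon}$ for some $\epsilon>0$. Almost all slices $w(\cdot,x_2)$ and $w(x_1,\cdot)$, and all partial averages $\avg{w}_I$ and $\avg{w}_J$, lie uniformly in the one-parameter $A_p$ classes. If $\mu,\lambda\in A_p$, then $\mu^{1/p}\lambda^{-1/p}\in A_2$.
\item If $w\in A_p$, then $M_1,M_2,M_S$ are bounded on $L^p(w)$, and on $L^p(w;\ell^r)$ for $1<r<\infty$ (the Fefferman--Stein inequality). The Riesz transforms in either variable are bounded on $L^p(w)$, and $\norm{Sf}_{L^p(w)}\simeq\norm{f}_{L^p(w)}$. The same statements hold in one parameter.
\item If $w$ is a one-parameter $A_2$ weight, there is $\delta>0$, depending only on the dimension and the characteristic, such that for all subsets $E$ of a cube $Q$,
\begin{equation}\label{E:Ainf}
\Big(\frac{|E|}{|Q|}\Big)^2\lesssim\frac{w(E)}{w(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^\delta.
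\end{equation}
\end{itemize}

\subsection{Weighted Product BMO}
For $\nu\in A_2$, define
$$\sigma(\Omega):=\sum_{R\in\D,\,R\subset\Omega}\frac{|\widehat b(R)|^2}{\avg{\nu}_R},\qquad
\norm{b}_{\BMO_\D(\nu)}^2:=\sup_\Omega\frac{\sigma(\Omega)}{\nu(\Omega)}.$$
The supremum is the same whether $\Omega$ runs over open sets, dyadic sets or simple dyadic sets. As in \cite{LMV}, $\norm{b}_{\BMO(\nu)}$ is the supremum of these norms over all $\D$. When $\nu=1$ this is the Chang--Fefferman space.

We quote the weighted $H^1$--$\BMO$ inequality from \cite[Section 4]{HPW}. Its one-parameter version is in \cite{HLW}.

\begin{lm}\label{L:dual}
If $w\in A_2$ and $\Phi$ is a finite Haar sum, then
$$|\avg{b,\Phi}|\lesssim\norm{b}_{\BMO_\D(w)}\norm{S\Phi}_{L^1(w)}.$$
\end{lm}

We need two consequences. The first is a paraproduct estimate, proved by the duality argument of \cite{HLW,HRS}.

\begin{lm}\label{L:para}
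Let $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$. Let $b\in\BMO_\D(\nu)$, $w\in L^p(\mu)$ and $0\le a_R\le\essinf_Rw$. Then $\Pi:=\sum_Ra_R\widehat b(R)h_R$ converges in $L^p(\lambda)$, and
$$\norm{\Pi}_{L^p(\lambda)}\lesssim\norm{b}_{\BMO_\D(\nu)}\norm{w}_{L^p(\mu)}.$$
\end{lm}

\begin{proof}
Pair a finite partial sum with $g\in L^{p'}(\lambda^{1-p'})$. The result is $\avg{b,\Phi}$, where $\Phi=\sum a_R\widehat g(R)h_R$ satisfies $S\Phi\le w\,Sg$. By H\"older's inequality,
$$\norm{S\Phi}_{L^1(\nu)}\le\norm{w}_{L^p(\mu)}\norm{Sg}_{L^{p'}(\lambda^{1-p'})},$$
so Lemma \ref{L:dual} gives the bound for all finite partial sums. The square function of the full series therefore lies in $L^p(\lambda)$, and the series converges.
\end{proof}

The second moves a weight inside the square function.

\begin{lm}\label{L:inside}
If $w\in A_2$, $f$ is locally integrable and $R\in\D$, then
$$\int_R|P_Rf|\,w\lesssim\int_R\Big(\sum_{R'\subset R}|\widehat f(R')|^2\avg{w}_{R'}^2\frac{\unit_{R'}}{|R'|}\Big)^{1/2}.$$
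The same holds in one parameter, with a cube $J$ in place of $R$ and $f-\avg{f}_J$ in place of $P_Rf$.
\end{lm}

\begin{proof}
By Fatou's lemma we may replace $P_Rf$ by the finite sum $F=\E_NP_Rf$. If $|\tau|\le1$, then $\norm{\tau w}_{\BMO_\D(w)}\lesssim1$, because
$$\sum_{R'\subset\Omega}\frac{|\widehat{\tau w}(R')|^2}{\avg{w}_{R'}}\le\norm{S(\tau w\unit_\Omega)}_{L^2(w^{-1})}^2\lesssim w(\Omega).$$
Lemma \ref{L:dual} then gives $\int|F|w\lesssim\int(SF)w$. Let $E_{R'}:=\{x\in R':w(x)\le2\avg{w}_{R'}\}$, so that $\unit_{R'}\le2M_S\unit_{E_{R'}}$. Apply the Fefferman--Stein inequality in $L^2(w;\ell^4)$ to the functions $|\widehat F(R')|^{1/2}|R'|^{-1/4}\unit_{E_{R'}}$. It gives
$$\int(SF)w\lesssim\int\Big(\sum_{R'}|\widehat F(R')|^2\frac{\unit_{E_{R'}}}{|R'|}\Big)^{1/2}w.$$
Since $w\le2\avg{w}_{R'}$ on $E_{R'}$, the claim follows. The one-parameter proof is identical.
\end{proof}

\section{Mean Oscillation Over Dyadic Sets}

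Fix $\D$ and $\mu,\lambda\in A_p$, and let $\nu=\mu^{1/p}\lambda^{-1/p}$. In the notation of Section 2, $b^\sharp_\Omega=\sup_{R\subset\Omega}|P_Rb|$. Put
$$N_1(b):=\sup_\Omega\frac1{\nu(\Omega)}\int b^\sharp_\Omega\,dx,\qquad
N_p(b):=\sup_\Omega\frac{\norm{b^\sharp_\Omega}_{L^p(\lambda)}}{\mu(\Omega)^{1/p}},$$
with suprema over simple dyadic sets. By monotone convergence, the corresponding inequalities then hold for all dyadic sets. This section proves that
\begin{equation}\label{E:equiv}
\norm{b}_{\BMO_\D(\nu)}\simeq N_p(b)\simeq N_1(b).
\end{equation}
Theorem \ref{T:osc} follows on taking $p=2$, $\mu=\nu$ and $\lambda=\nu^{-1}$. We begin with the easier inequalities.

\begin{lm}\label{L:easy}
We have $N_1(b)\lesssim N_p(b)\lesssim\norm{b}_{\BMO_\D(\nu)}$. Moreover,
\begin{equation}\label{E:level}
\Big\|\sup_{R\in\D}|P_Rb|\,\avg{|f|}_R\Big\|_{L^p(\lambda)}\lesssim N_p(b)\norm{f}_{L^p(\mu)}.
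\end{equation}
\end{lm}

\begin{proof}
Let $b\in\BMO_\D(\nu)$ and $B:=\sum_{R\subset\Omega}\widehat b(R)h_R$. Lemma \ref{L:para} with $w=\unit_\Omega$ gives $\norm{B}_{L^p(\lambda)}\lesssim\norm{b}_{\BMO_\D(\nu)}\mu(\Omega)^{1/p}$. For $R\subset\Omega$ we have $P_Rb=P_RB$, so $b^\sharp_\Omega\le4M_SB$. This proves the bound for $N_p(b)$.

Next, let $\Omega_k$ be the union of those $R\in\D$ with $\avg{|f|}_R>2^k$. The supremum in \eqref{E:level} is at most $\sup_k2^{k+1}b^\sharp_{\Omega_k}$. The $p$-th power of its norm is therefore at most
$$N_p(b)^p\sum_k2^{(k+1)p}\mu(\{M_Sf>2^k\})\lesssim N_p(b)^p\norm{f}_{L^p(\mu)}^p.$$

Finally, let $\varphi:=(\nu/\mu)^{1/p}$, so that $\varphi^p\mu=\varphi^{-p'}\lambda^{1-p'}=\nu$. Since $\avg{\varphi}_R\avg{\varphi^{-1}}_R\ge1$,
$$b^\sharp_\Omega\le\Big(\sup_R|P_Rb|\avg{\varphi\unit_\Omega}_R\Big)\,M_S(\varphi^{-1}\unit_\Omega).$$
By H\"older's inequality and \eqref{E:level}, $\int b^\sharp_\Omega\lesssim N_p(b)\nu(\Omega)^{1/p}\nu(\Omega)^{1/p'}$.
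\end{proof}

The remaining inequality is the main step of the paper.

\begin{prop}\label{P:key}
If $\nu\in A_2$, then $\norm{b}_{\BMO_\D(\nu)}\lesssim N_1(b)$.
\end{prop}

\begin{proof}
\emph{Step 1: an extremal set.} We first reduce to finite Haar sums. For $R_0\in\D$ and large $N$, let $b_N:=\E_NP_{R_0}b$. For every $R\in\D$, the function $P_Rb_N$ is either zero or $\E_NP_{R\cap R_0}b$. Hence $(b_N)^\sharp_\Omega\le\E_N(b^\sharp_\Omega)$, and so $N_1(b_N)\le N_1(b)$. If the proposition holds for each $b_N$, then letting $N\to\infty$ gives
$$\sigma(\Omega\cap R_0)\lesssim N_1(b)^2\nu(\Omega\cap R_0)$$
for every simple $\Omega$. Summing over a partition of the space into sufficiently large rectangles $R_0$ gives the proposition for $b$.

Assume therefore that $b$ is a finite Haar sum with $\norm{b}_{\BMO_\D(\nu)}=1$. We must show that $N_1(b)\gtrsim1$. In the definition of the norm it suffices to consider unions of rectangles with $\widehat b(R)\ne0$, and there are finitely many such unions. So there is a simple dyadic set $\Omega$ with
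$$\sigma(\Omega)=\nu(\Omega)>0.$$

\emph{Step 2: a small enlargement.} Let $0<\eta<1/2$ be a constant, to be chosen below. For a dyadic cube $J\subset\R^m$, put $\Omega_J:=\{x_1:\{x_1\}\times J\subset\Omega\}$. Call $I\times J\in\D$ \emph{heavy} if
$$|I\cap\Omega_J|>(1-\eta)|I|,$$
and let $V$ be the union of the heavy rectangles. It is a bounded dyadic set containing $\Omega$.

For fixed $x_2$, the slice of $V$ is a disjoint union of dyadic cubes. In each of them, the slice of $\Omega$ misses at most a fraction $\eta$ of the measure. Apply \eqref{E:Ainf} to $\nu(\cdot,x_2)$ and integrate in $x_2$ to get $\nu(V\setminus\Omega)\lesssim\eta^\delta\nu(V)$. For small $\eta$ it follows that $\nu(V)\le2\nu(\Omega)$. Since $\sigma(V)\le\nu(V)$, we also have
\begin{equation}\label{E:shell}
\sigma(V)-\sigma(\Omega)\le\nu(V)-\nu(\Omega)\lesssim\eta^\delta\nu(\Omega).
\end{equation}

Define
$$B:=\sum_{R\subset\Omega}\widehat b(R)h_R,\qquad G:=\sum_{R\subset V,\ R\not\subset\Omega}\widehat b(R)h_R,\qquad v_I(x_2):=\avg{\nu^{-1}(\cdot,x_2)}_I.$$
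The weights $v_I$ are uniformly in $A_2(\R^m)$, and $\avg{v_I}_J\simeq\avg{\nu}_{I\times J}^{-1}$. The square function and maximal inequalities in $x_2$, together with \eqref{E:shell}, give
\begin{equation}\label{E:BG}
\sum_I\int|B_I|^2v_I\,dx_2\simeq\nu(\Omega),\qquad
\sum_I\int(MG_I)^2v_I\,dx_2\lesssim\eta^\delta\nu(\Omega).
\end{equation}

\emph{Step 3: stopping cubes in each slice.} Fix $x_2$. Let $\mathcal I$ be the family of dyadic cubes $I$ such that $I\times J\subset\Omega$ for some dyadic $J\ni x_2$. For $I\in\mathcal I$, let $J(I)$ be the largest such $J$. Let $J^*(I)$ be the largest dyadic $J\ni x_2$ for which $I\times J$ is heavy. Then $J(I)\subset J^*(I)$.

We construct a family $\mathcal S=\mathcal S(x_2)\subset\mathcal I$ of stopping cubes. Generation zero consists of the maximal cubes of $\mathcal I$. The children of a stopping cube $Q$ are the maximal dyadic cubes $I\subset Q$ with $J(I)\supsetneq J^*(Q)$.

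Let $J'$ be the dyadic parent of $J^*(Q)$. Every child of $Q$ is contained in $\Omega_{J'}$, and $Q\times J'$ is not heavy. The children therefore cover at most a fraction $1-\eta$ of $Q$. By \eqref{E:Ainf}, they carry at most a fraction $1-c\eta^2$ of its $\nu(\cdot,x_2)$-measure. Consider the counting function
$$\kappa(x_1,x_2):=\sum_{Q\in\mathcal S(x_2)}\unit_Q(x_1).$$
It is measurable, because the construction imposes only countably many conditions on $x_2$. We have shown that $\nu(\{\kappa>k\})\le(1-c\eta^2)^k\nu(\Omega)$ for integers $k\ge0$. Thus
\begin{equation}\label{E:kappa}
\norm{\kappa}_{L^r(\nu)}\le C_{\eta,r}\,\nu(\Omega)^{1/r},\qquad1\le r<\infty.
\end{equation}

\emph{Step 4: comparing $B$ with oscillations of $b$.} Keep $x_2$ fixed. If $I\notin\mathcal I$, then $B_I(x_2)=0$. If $I\in\mathcal I$, let $Q$ be the smallest stopping cube containing $I$, and put
$$W_Q:=Q\times J^*(Q)\subset V.$$
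Since $I$ lies in no child of $Q$, we have $J(I)\subset J^*(Q)$. Every nonzero term of the sum $B_I(x_2)=\sum_J\widehat B(I\times J)h_J(x_2)$ therefore has $J\subset J^*(Q)$. Also, $\widehat b=\widehat B+\widehat G$ on the rectangles contained in $W_Q$. Consequently
$$(P_{W_Q}b)_I(x_2)=\sum_{J\subset J^*(Q)}\widehat b(I\times J)h_J(x_2)=B_I(x_2)+G_I(x_2)-\avg{G_I}_{J^*(Q)}.$$
However $J^*(Q)$ depends on $x_2$, this yields
$$|B_I(x_2)|\le|(P_{W_Q}b)_I(x_2)|+2MG_I(x_2).$$
For each $Q\in\mathcal S$, the square function inequality in $x_1$, with the weight $\nu^{-1}(\cdot,x_2)$, gives
$$\sum_{I\subset Q}|(P_{W_Q}b)_I(x_2)|^2v_I(x_2)\lesssim\int_Q|P_{W_Q}b|^2\nu^{-1}\,dx_1\le\int_Q(b^\sharp_V)^2\nu^{-1}\,dx_1.$$
Sum over $Q$, integrate in $x_2$, and use \eqref{E:BG}. With $X:=b^\sharp_V/\nu$ we obtain
$$\nu(\Omega)\le C\eta^\delta\nu(\Omega)+C\int\kappa X^2\,\nu\,dx,$$
where $C$ does not depend on $\eta$. Fix $\eta$ so small that $C\eta^\delta\le1/2$. Then
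\begin{equation}\label{E:absorbed}
\nu(\Omega)\lesssim\int\kappa X^2\,\nu\,dx.
\end{equation}

\emph{Step 5: interpolation.} By the definition of $N_1$, we have $\norm{X}_{L^1(\nu)}\le2N_1(b)\nu(\Omega)$. Choose $q>2$ with $\nu\in A_{q'}$. Then $\nu$ and $\nu^{1-q}$ both belong to $A_q$, and $\nu^{1/q}(\nu^{1-q})^{-1/q}=\nu$. Lemma \ref{L:easy}, applied with this exponent and these two weights, gives $\norm{X}_{L^q(\nu)}\lesssim\nu(\Omega)^{1/q}$.

Take $2<s<q$, and define $\theta\in(0,1)$ by $1/s=\theta+(1-\theta)/q$. Then $\norm{X}_{L^s(\nu)}\lesssim N_1(b)^\theta\nu(\Omega)^{1/s}$. By H\"older's inequality and \eqref{E:kappa} with $r=(s/2)'$, the right side of \eqref{E:absorbed} is at most $CN_1(b)^{2\theta}\nu(\Omega)$. Hence $N_1(b)\gtrsim1$.
\end{proof}

\section{Upper Bound}

By the one-third trick, there are finitely many product grids such that every rectangle lies in a rectangle of comparable measure from one of them. The upper bound in Theorem \ref{T:main} is therefore a consequence of the next lemma. In it, $M_b^\D$ denotes the operator $M_b$ with the supremum restricted to $R\in\D$.

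\begin{lm}
Let $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$. Then
$$\norm{M_b^\D:L^p(\mu)\to L^p(\lambda)}\lesssim\norm{b}_{\BMO_\D(\nu)}.$$
\end{lm}

\begin{proof}
Let $\norm{b}_{\BMO_\D(\nu)}\le1$ and $\norm{f}_{L^p(\mu)}=1$. We first majorize $f$ by Rubio de Francia's iteration. Let $A$ be the norm of $M_S$ on $L^p(\mu)$, and put
$$w:=\sum_{k\ge0}(2A)^{-k}M_S^k|f|.$$
Then $|f|\le w$, $\norm{w}_{L^p(\mu)}\le2$ and $M_Sw\le2Aw$. In particular $w\in A_2$, with characteristic at most $2A$. The numbers $a_R:=\essinf_Rw$ are comparable to $\avg{w}_R$, and they do not decrease when $R$ shrinks. By Lemma \ref{L:para}, the function $\Pi:=\sum_Ra_R\widehat b(R)h_R$ satisfies $\norm{\Pi}_{L^p(\lambda)}\lesssim1$.

Let $x\in R=I\times J$. By \eqref{E:PR}, the average of $|\Delta b(x,\cdot)||f|$ over $R$ is at most the sum of four terms:
\begin{align*}
\Lambda_1&:=|P_Rb(x)|\avg{w}_R, &\Lambda_3&:=\frac1{|J|}\int_J|P_Rb(x_1,y_2)|\,\avg{w}_I(y_2)\,dy_2,\\
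\Lambda_2&:=\avg{|P_Rb|\,w}_R, &\Lambda_4&:=\frac1{|I|}\int_I|P_Rb(y_1,x_2)|\,\avg{w}_J(y_1)\,dy_1.
\end{align*}
We bound the supremum over $R$ of each term in $L^p(\lambda)$. For $\Lambda_1$ this is Lemma \ref{L:easy}. For $\Lambda_2$, Lemma \ref{L:inside} gives $\Lambda_2\lesssim\avg{S\Pi}_R\le M_S(S\Pi)(x)$, which suffices.

We turn to $\Lambda_3$. For $J'\subset J$, the Haar coefficient of $P_Rb(x_1,\cdot)$ at $J'$ is $b^{J'}(x_1)-\avg{b^{J'}}_I$. The one-parameter form of Lemma \ref{L:inside}, with the weight $\avg{w}_I$, gives
$$\Lambda_3\lesssim\frac1{|J|}\int_J\Big(\sum_{J'\subset J}a_{I\times J'}^2\big|b^{J'}(x_1)-\avg{b^{J'}}_I\big|^2\frac{\unit_{J'}(y_2)}{|J'|}\Big)^{1/2}dy_2.$$
Let $I=I_0\supset I_1\supset\cdots$ be the dyadic subcubes of $I$ that contain $x_1$. Comparing the Haar coefficients of $b^{J'}$ and $\Pi^{J'}$, we find that for almost every $x_1$,
$$a_{I\times J'}\big(b^{J'}(x_1)-\avg{b^{J'}}_I\big)=\sum_{k\ge0}\frac{a_{I\times J'}}{a_{I_k\times J'}}\big(\avg{\Pi^{J'}}_{I_{k+1}}-\avg{\Pi^{J'}}_{I_k}\big).$$
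The quotients are positive and nonincreasing in $k$, and the first one equals $1$. Summation by parts therefore bounds the right side by $2M(\Pi^{J'})(x_1)$. Hence $\Lambda_3\lesssim M_2F(x)$, where
$$F(x):=\Big(\sum_{J'}M(\Pi^{J'})(x_1)^2\,\frac{\unit_{J'}(x_2)}{|J'|}\Big)^{1/2}$$
does not depend on $R$. The Fefferman--Stein inequality in $x_1$, followed by the square function inequality in $x_2$, gives $\norm{F}_{L^p(\lambda)}\lesssim\norm{\Pi}_{L^p(\lambda)}\lesssim1$. Exchanging the variables gives the estimate for $\Lambda_4$.
\end{proof}

\section{Lower Bound}

By \eqref{E:equiv}, the lower bounds in Theorems \ref{T:main} and \ref{T:Riesz} reduce to estimating $N_p(b)$ uniformly in $\D$. For $M_b$ this is immediate, because \eqref{E:PR} gives $b^\sharp_\Omega\le M_b\unit_\Omega$. This completes the proof of Theorem \ref{T:main}.

For Theorem \ref{T:Riesz}, assume that $\mathcal N:=\norm{\mathcal{R}_b^*:L^p(\mu)\to L^p(\lambda)}$ is finite. We first pass from singular kernels to bump functions. On each factor, fix a smooth radial function $\phi\ge0$ with integral one, supported in the unit ball. Put $\psi^0:=\phi$ and $\psi^j:=\partial_j\phi$ for $j\ge1$. We write $u_s$ for the $L^1$-normalized dilate of a kernel $u$ by the factor $s$. The Riesz transforms are denoted by $\mathsf R_j$, so that $\sum_j\mathsf R_j^2=-\mathrm{Id}$. A superscript on an operator, or a subscript on $*$, indicates the variable in which it acts.

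\begin{lm}\label{L:bumps}
For $0\le j\le n$, $0\le k\le m$ and $g\in C_c^\infty$,
$$\Big\|\sup_{s,t\in2^{\mathbb Z}}|C_b(\psi^j_s,\psi^k_t)g|\Big\|_{L^p(\lambda)}\lesssim\mathcal N\norm{g}_{L^p(\mu)}.$$
\end{lm}

\begin{proof}
Let $\psi$ be a smooth radial function on $\R^n$, supported in the ball of radius $2$, with $\norm{\psi}_{C^2}\lesssim1$. Let $u$ be either $\partial_i\psi$ or $\mathsf R_i\psi$. Then $\norm{u}_{C^1}\lesssim1$. By rotational symmetry,
$$u(z)=K_i(z)\rho(|z|),\qquad\text{where }\rho(r)=c\,r^nu(re_i).$$
Clearly $\rho(0)=0$, and $|\rho'(r)|\lesssim r^{n-1}$ for $r\le4$. For $r\ge4$, either $\rho(r)=0$ or $\rho(r)=c\int K_i(e_i-z/r)\psi(z)\,dz$, so $|\rho'(r)|\lesssim r^{-2}$. Thus
$$u=\int_0^\infty K_i\unit_{|\cdot|>r}\,\rho'(r)\,dr,\qquad\int_0^\infty|\rho'|\lesssim1,$$
and the first integral remains a bounded function when absolute values are inserted. Call the dilates of such kernels \emph{admissible}, and use the same term on $\R^m$. By Fubini's theorem, if $u,v$ are admissible and $f$ is bounded with compact support, then
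\begin{equation}\label{E:super}
|C_b(u,v)f|\lesssim\mathcal{R}_b^*f\quad\text{almost everywhere.}
\end{equation}
This proves the lemma when $j,k\ge1$.

For the other cases we use the Leibniz rule
\begin{equation}\label{E:Leibniz}
C_b(\phi_s,v)(u*_1f)=C_b(\phi_s*u,v)f-\phi_s*_1C_b(u,v)f,
\end{equation}
and its analogue in the second variable. It follows from the identity
$$\Delta b(x,y)=\Delta b\big(x,(z_1,y_2)\big)+\Delta b\big((z_1,x_2),y\big).$$
In our applications the kernels are bounded and every integration is over a bounded set, so local integrability of $b$ justifies it.

Let $j=k=0$. Fix $\epsilon>0$ and indices $i,l$, and take $u=\mathsf R_i\phi_\epsilon$ and $v=\mathsf R_l\phi_\epsilon$. For $s,t\ge\epsilon$, the four kernels $u$, $v$, $\phi_s*u$ and $\phi_t*v$ are admissible. Applying the Leibniz rule in both variables gives
\begin{align*}
C_b(\phi_s,\phi_t)(u*_1v*_2f)={}&C_b(\phi_s*u,\phi_t*v)f-\phi_s*_1C_b(u,\phi_t*v)f\\
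&-\phi_t*_2C_b(\phi_s*u,v)f+\phi_s*_1\phi_t*_2C_b(u,v)f.
\end{align*}
By \eqref{E:super}, the right side is at most a constant times $M_S(\mathcal{R}_b^*f)$. Therefore
\begin{equation}\label{E:smooth}
\Big\|\sup_{s,t\ge\epsilon}|C_b(\phi_s,\phi_t)(u*_1v*_2f)|\Big\|_{L^p(\lambda)}\lesssim\mathcal N\norm{f}_{L^p(\mu)}.
\end{equation}

Now take $f=\unit_{[-L,L]^{n+m}}\mathsf R_i^1\mathsf R_l^2g$, which satisfies $\norm{f}_{L^p(\mu)}\lesssim\norm{g}_{L^p(\mu)}$, and put $g^\epsilon:=\phi_\epsilon*_1\phi_\epsilon*_2g$. Since $u,v\in L^2$, the functions $u*_1v*_2f$ converge uniformly to $(\mathsf R_i^1)^2(\mathsf R_l^2)^2g^\epsilon$ as $L\to\infty$. For almost every $x$, the kernel of $C_b(\phi_s,\phi_t)$ is integrable in $y$, so Fatou's lemma lets us pass to the limit in \eqref{E:smooth}. Summing over $i$ and $l$, we get
$$\Big\|\sup_{s,t\ge\epsilon}|C_b(\phi_s,\phi_t)g^\epsilon|\Big\|_{L^p(\lambda)}\lesssim\mathcal N\norm{g}_{L^p(\mu)}.$$
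Finally $g^\epsilon\to g$ uniformly as $\epsilon\to0$, and Fatou's lemma applies again.

If $j=0$ and $k\ge1$, use \eqref{E:Leibniz} once, with $u=\mathsf R_i\phi_\epsilon$, $v=\psi_t^k$ and $f=\unit_{[-L,L]^{n+m}}\mathsf R_i^1g$, and take the same limits. The case $j\ge1$, $k=0$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Riesz}]
Let $I\subset\R^n$ be a dyadic cube of side length $s$. For $F$ on $\R^n$, put $A_0F:=\phi_s*F-F$ and $A_jF:=\psi_s^j*F=s\,\partial_j(\phi_s*F)$ for $j\ge1$. A smooth function $\Phi$ has the usual representation
$$\Phi(z)-\avg{\Phi}_I=\sum_{j=1}^n\int_I\omega_j(z,z')\,\partial_j\Phi(z')\,dz',\qquad z\in I,$$
with $|\omega_j(z,z')|\lesssim|z-z'|^{1-n}$. Apply it to $\Phi=\phi_s*F$, and write $F=\Phi-A_0F$. This gives
$$\unit_I(F-\avg{F}_I)=\sum_{j=0}^nU_jA_jF,$$
where the $U_j$ are linear and $|U_jh|\lesssim M(\unit_Ih)$. Doing the same in the second variable, we obtain for $R=I\times J\in\D$ that
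\begin{equation}\label{E:Poincare}
|P_Rb|\lesssim\sum_{j,k}M_1M_2\big(\unit_RA_j^1A_k^2b\big).
\end{equation}
If $t$ is the side length of $J$, then $A_j^1A_k^2b=C_b(\psi_s^j,\psi_t^k)1$. For $x\in R$, the integral defining this function involves only $y\in3R$.

Let $\Omega$ be a simple dyadic set. It contains finitely many maximal rectangles $R_\alpha\in\D$. Choose $g\in C_c^\infty$ with $0\le g\le1$, equal to one on $\bigcup3R_\alpha$ and supported in $\bigcup4R_\alpha$. Then $g\le4^{n+m}M_S\unit_\Omega$, so $\norm{g}_{L^p(\mu)}\lesssim\mu(\Omega)^{1/p}$. For every dyadic $R\subset\Omega$ we have $g=1$ on $3R$, so \eqref{E:Poincare} gives
$$b^\sharp_\Omega\lesssim\sum_{j,k}M_1M_2\Big(\sup_{s,t\in2^{\mathbb Z}}|C_b(\psi_s^j,\psi_t^k)g|\Big).$$
By Lemma \ref{L:bumps}, $N_p(b)\lesssim\mathcal N$ for every grid. The theorem now follows from \eqref{E:equiv}.
\end{proof}

We close by showing that Theorem \ref{T:Riesz} has no converse.

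\begin{prop}\label{P:converse}
Let $n=m=1$. For every large $N$ there is a function $b$ with $\norm{b}_{\BMO}\le\norm{b}_\infty=1$ and $\norm{\mathcal{R}_b^*:L^2\to L^2}\gtrsim\log N$.
\end{prop}

\begin{proof}
Let $H_\epsilon$ be the Hilbert transform truncated at $\epsilon$. Its multiplier tends to $-i$ as $\epsilon\xi\to0^+$, and to $0$ as $\epsilon\xi\to\infty$. Fix a Schwartz function $g$ with compact spectrum and $\norm{g}_2=1$. Choose $1\ll\tau_1\ll\epsilon_1^{-1}\ll\tau_2\ll\dots\ll\epsilon_N^{-1}$ so that the functions $g_l(z):=e^{i\tau_lz}g(z)$ satisfy
$$\norm{H_{\epsilon_k}g_l+i\unit_{l\le k}\,g_l}_2\le1/N,\qquad1\le k,l\le N.$$
Put
$$b(x):=\sum_{l=1}^N\unit_{[l-1,l)}(x_1)e^{-i\tau_lx_2},\qquad f(x):=\sum_{l=1}^N\unit_{[l-1,l)}(x_1)g_l(x_2),$$
so that $\norm{f}_2=\sqrt N$. Since $b$ is bounded, a bound for $\mathcal{R}_b^*$ extends by density to all of $L^2$, and we may test it on $f$.

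Let $T$ be the Hilbert transform in $x_1$ truncated at $1$, and let $H_\epsilon$ act in $x_2$. Then
$$[T,[H_\epsilon,b]]f=bH_\epsilon Tf-H_\epsilon(bTf)+H_\epsilon T(bf)-T(bH_\epsilon f).$$
The maximal Hilbert transform is bounded, so the supremum over $\epsilon$ of the first three terms has $L^2$ norm $O(\sqrt N)$. For $x_1\in[k+1,k+2)$, take $\epsilon=\epsilon_k$ in the last term. Then
$$T(bH_{\epsilon_k}f)(x_1,\cdot)=-\frac i\pi\log\Big(\frac{x_1}{x_1-k}\Big)\,g$$
up to an error of norm at most $1$ in $L^2(dx_2)$. Summing the squares over $1\le k\le N$ gives $\norm{\mathcal{R}_b^*f}_2\gtrsim\sqrt N\log N$.
\end{proof}

\end{document}
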